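\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sat}{\operatorname{sat}}

\title{Asphericity of the basins of singular-hyperbolic attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which manifolds can be the basin of a singular-hyperbolic attractor?
A manifold is {\em aspherical} if its universal cover is contractible.
Manifolds carrying codimension one Anosov flows are aspherical. We prove
that this remains true in the presence of singularities: in any dimension,
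the basin of a singular-hyperbolic attractor with two-dimensional central
bundle is aspherical, its periodic orbits have infinite order in the
fundamental group, and this group has exponential growth. In particular, a
compact $3$-manifold carrying a transitive sectional-Anosov flow with
singularities is irreducible, and its interior is covered by $\R^3$.
Asphericity requires neither volume expansion nor transitivity. It holds for
every partially hyperbolic attracting set with two-dimensional central
bundle and hyperbolic singularities, once the strong stable manifolds of the
central sources and sinks are removed.
\end{abstract}

\section{Introduction}

A basic problem about singular-hyperbolic attractors is to decide which
manifolds can be their basins. For codimension one Anosov flows the first
restrictions are classical. The manifold is aspherical, the periodic orbits
have infinite order in the fundamental group, and this group has exponential
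growth \cite{Ma,PT,V}. These facts come from the weak stable foliation, which
breaks down along the strong stable manifold of a singularity.

Much less is known when there are singularities. Morales \cite{M} realized
the orientable handlebodies of genus at least two as trapping regions of
singular-hyperbolic attractors. Apaza, Mej\'{\i}a and Morales \cite{AMM}
proved, in dimension three, that periodic orbits have infinite order
{\em in the complement of the strong stable manifolds of the singularities}.
In the transitive case they also showed that the first Betti number is
positive, that the Euler characteristic counts the singularities, and that
no boundary component has positive Euler characteristic. These conditions
do not exclude, say, the connected sum of a genus two handlebody with
$\R P^3$ or with $S^2\times S^1$. To our knowledge it has remained open
whether the basin must be irreducible, and whether the periodic orbits are
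homotopically non-trivial in the basin itself. We answer both questions
affirmatively, and we do so in every dimension. The precise statements
follow.

Throughout, $X$ is a $C^1$ vector field with flow $X_t$ on a closed manifold
$M$ of dimension $n\geq 3$. A {\em trapping region} is a compact connected
$n$-dimensional submanifold $N$ such that $X$ points strictly inward along
$\partial N$. Its {\em attracting set} and its {\em basin} are
$$
\Lambda=\bigcap_{t\geq 0}X_t(N)
\qquad\mbox{and}\qquad
B=\bigcup_{t\geq 0}X_{-t}(N).
$$
The basin is homeomorphic to the interior of $N$. We call $\Lambda$ an
{\em attractor} if it is the $\omega$-limit set of one of its points.

\begin{defi}
$\Lambda$ is {\em partially hyperbolic} if there are a continuous invariant
splitting $T_\Lambda M=E^s\oplus E^c$ and constants $K,\lambda>0$ such that,
for $x\in\Lambda$ and $t>0$,
$$
\|DX_t|_{E^s_x}\|\leq Ke^{-\lambda t},\qquad
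\|DX_t|_{E^s_x}\|\cdot\|DX_{-t}|_{E^c_{X_t(x)}}\|\leq Ke^{-\lambda t}.
$$
It is {\em singular-hyperbolic} if, moreover, its singularities are
hyperbolic and $DX_t$ expands the volume of $E^c$ exponentially
\cite{MPP}.
\end{defi}

We always assume $\dim E^c=2$. If $\Lambda$ is singular-hyperbolic, the
restriction of $X$ to $N$ is then called a codimension one
{\em sectional-Anosov flow} \cite{BM}. Every singularity $\sigma\in\Lambda$
has a strong stable manifold $W^{ss}(\sigma)$, tangent to $E^s_\sigma$, of
codimension two.

\begin{defi}
A hyperbolic singularity $\sigma\in\Lambda$ is a {\em saddle} if
$DX(\sigma)|_{E^c_\sigma}$ has one positive and one negative eigenvalue. We
denote by $Z_0$ the union of the manifolds $W^{ss}(\sigma)$ over the
singularities in $\Lambda$ which are not saddles.
\end{defi}

In a singular-hyperbolic set the saddles are exactly the Lorenz-like
singularities. Our main result is the following.

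\begin{maintheorem}
\label{thA}
Let $\Lambda$ be a partially hyperbolic attracting set with $\dim E^c=2$
whose singularities are hyperbolic. Then $B\setminus Z_0$ is aspherical, and
every periodic orbit of $\Lambda$ has infinite order in
$\pi_1(B\setminus Z_0)$.
\end{maintheorem}

The set $Z_0$ cannot be put back, as a normally attracting $2$-sphere with a
north-south flow shows. A normally attracting $3$-sphere with the Hopf flow
shows that the statement fails for $\dim E^c=3$. For attractors, however,
$Z_0$ is empty.

\begin{maincor}
\label{coB}
Let $\Lambda$ be as in Theorem \ref{thA} and not a single point. Suppose that
$\Lambda$ is an attractor or has dense periodic orbits. Then $B$ is
aspherical and every periodic orbit of $\Lambda$ has infinite order in
$\pi_1(B)$. If $\Lambda$ has $k\geq1$ singularities, then $\chi(N)=-k$ and
$\pi_1(B)$ is not amenable. In particular it has exponential growth.
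\end{maincor}

\begin{maincor}
\label{coC}
Suppose in addition that $n=3$ and $k\geq1$. Then $N$ is irreducible and
contains no two-sided projective plane, and the universal cover of $B$ is
$\R^3$. If $\pi_1(N)$ is free, then $N$ is a possibly non-orientable
handlebody of genus $k+1$.
\end{maincor}

By \cite{MPP}, Corollary \ref{coC} applies to every $C^1$ robustly transitive
attractor of a three-dimensional flow that properly contains a singularity.
It also shows that the handlebodies of \cite{M} are the only orientable
examples with free fundamental group. We do not obtain a complete list of
basins. In particular we do not decide which irreducible $3$-manifolds of
negative Euler characteristic occur.

The proof adapts Haefliger's disc argument \cite{H}, in a triangulated form
suited to topological foliations (compare \cite{So}). The new points concern
the singularities. The disc has to cross their strong stable manifolds, and
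we show that the resulting polycycles have trivial holonomy. We then use the
two halves of the stable manifold of each saddle to show that the strong
stable manifolds create no second homology in the universal cover. Section 2
describes the weak stable foliation. Section 3 contains the proofs of the
results above.

\section{Partially hyperbolic attracting sets}

In this section $\Lambda$ is as in Theorem \ref{thA}. We use the following
result of Ara\'ujo and Melbourne \cite[Sections 3 and 4]{AM1}. It does not
need transitivity (see also \cite{AM2}). It is stated there in a neighborhood
of $\Lambda$, and extends to $B$ by the flow.

{\em The bundle $E^s$ extends to a continuous invariant bundle over $B$. This
bundle is tangent to an invariant topological foliation $W^{ss}$ of $B$,
whose leaves are injectively immersed copies of $\R^{n-2}$, as smooth as $X$.
Distances inside the leaves are contracted exponentially by the flow,
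uniformly on compact parts. Near $\Lambda$ the local leaves
$W^{ss}_{loc}(x)$ are graphs, of uniform size, over balls of $E^s_x$, and
depend continuously on $x$.}

Let $Z$ be the union of the manifolds $W^{ss}(\sigma)$ over all the
singularities of $\Lambda$.

\begin{lemma}
\label{l.Z}
For every singularity $\sigma\in\Lambda$ we have
$W^{ss}(\sigma)\cap\Lambda=\{\sigma\}$, and $W^{ss}(\sigma)\cap N$ is a
compact disc transverse to $\partial N$. Hence $Z$ is a closed submanifold of
$B$ of codimension two.
\end{lemma}

\begin{proof}
If $x\in\Lambda$, the $E^s$-component of $X$ is bounded along the negative
orbit of $x$. It would grow exponentially if it were not zero. So $X$ is
tangent to $E^c$ on $\Lambda$. On $W^{ss}(\sigma)$ it is tangent to $E^s$,
which gives the first assertion. Consequently every orbit in
$W^{ss}(\sigma)\setminus\{\sigma\}$ crosses $\partial N$, exactly once and
transversally. These orbits are parametrized by a sphere, and the crossing
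time is continuous. The remaining assertions follow.
\end{proof}

Put $V=B\setminus Z_0$. This is a connected, open, invariant set, and the flow
retracts it onto $N\setminus Z_0$. For $x\in B$ define
$$
W(x)=\bigcup_{t\in\R}W^{ss}(X_t(x)).
$$

\begin{lemma}
\label{l.generic}
It suffices to prove Theorem \ref{thA} under the following assumptions.
\begin{description}
\item{\rm (G1)} $X$ is $C^\infty$, its periodic orbits are hyperbolic, and it
is smoothly linearizable near each singularity of $\Lambda$.
\item{\rm (G2)} No unstable separatrix of a saddle lies in the stable
manifold of a saddle, or in $W(p)$ for a periodic point $p\in\Lambda$.
\end{description}
\end{lemma}

\begin{proof}
If $Y$ is $C^1$ close to $X$, then $N$ is a trapping region for $Y$ and its
attracting set satisfies the hypotheses of Theorem \ref{thA}. The
singularities persist with their types, and the discs of Lemma \ref{l.Z} vary
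continuously in the $C^1$ topology. So a homeomorphism of $N$ close to the
identity carries $N\setminus Z_0$ onto the corresponding set for $Y$. A given
periodic orbit can be made hyperbolic by a small perturbation which keeps the
orbit. After that it persists, together with its free homotopy class. It is
therefore enough to check that (G1) and (G2) hold for generic $C^\infty$
vector fields near $X$.

(G1) follows from the Kupka--Smale theorem \cite{PdM} and Sternberg's
linearization theorem \cite{St}. An orbit contained in an invariant
hypersurface is not transverse to it. So the Kupka--Smale theorem also gives
(G2), except when the orbit of $p$ is attracting. A separatrix converging to
a periodic attractor continues to do so under perturbation. A small push in a
flow box which it crosses only once takes it off the hypersurface $W(p)$, and
being off $W(p)$ is an open condition. Thus (G2) is generic in this case too.
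\end{proof}

Hereafter we assume (G1) and (G2).

\begin{lemma}
\label{l.F}
The sets $W(x)$, $x\in B\setminus Z$, are the leaves of a codimension one
topological foliation $\F$ of $B\setminus Z$.
\end{lemma}

\begin{proof}
Suppose that $X(x)\in E^s_x$. Then the speed along the positive orbit of $x$
decays exponentially, so the orbit converges to a singularity $\sigma$. If
$x\notin W^{ss}(\sigma)$, linear coordinates and domination show that the
direction of $X$ along the orbit approaches $E^c_\sigma$. This is impossible
because $E^s$ is continuous and invariant. Hence $E^s\oplus\R X$ is a
hyperplane field on $B\setminus Z$.

Let $I$ be a short smooth arc transverse to this field. For small $\epsilon$,
the surface $\{X_t(y):y\in I,\ |t|<\epsilon\}$ is transverse to $E^s$. The
local strong stable leaves through it fill an open box. Projecting the box to
$I$, first along $W^{ss}$ and then along the flow, gives a chart of $\F$. The
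charts are compatible because the flow preserves $W^{ss}$.
\end{proof}

A {\em transversal} is a path along which the transverse coordinates of these
charts are locally strictly monotone. A $C^1$ arc transverse to
$E^s\oplus\R X$ is a transversal.

\begin{lemma}
\label{l.leaves}
The following properties hold on $B\setminus Z$.
\begin{enumerate}
\item If $X_T(x)\in W^{ss}(x)$ for some $T>0$, then $X_T$ has a fixed point in
$W^{ss}(x)$.
\item A leaf of $\F$ without periodic orbits is homeomorphic to $\R^{n-1}$.
\item The holonomy germ of a loop in a leaf is the identity or has an isolated
fixed point. The second case occurs for every non-zero multiple of a periodic
orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $X_T$ preserves $W^{ss}(x)$ and the iterates of $x$ form a Cauchy
sequence in this leaf. Their limit is a fixed point, and it attracts the whole
leaf. It is not a singularity, as $x\notin Z$.

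The map $(t,u)\mapsto X_t(u)$ is a local homeomorphism from
$\R\times W^{ss}(x)$ onto the leaf $W(x)$. If $W(x)$ has no periodic orbit,
this map is injective by (1). This proves (2).

Let $p$ be a point of a periodic orbit $O$ of period $\tau$. By uniqueness of
the attracting fixed point, $X_T$ preserves $W^{ss}(p)$ only if
$T\in\tau\Z$. So $W(p)$ is the mapping torus of $X_\tau|_{W^{ss}(p)}$, and its
fundamental group is generated by $O$. By domination, the Poincar\'e map of
$O$ has a locally invariant $C^1$ curve tangent to its central eigenline. This
curve is a transversal, and on it the Poincar\'e map is the holonomy of $O$.
Its derivative at $p$ has modulus different from $1$ by (G1). This proves (3).
\end{proof}

Next we describe $\F$ near a saddle $\sigma$. Take coordinates
$(x,y,z)\in\R\times\R\times\R^{n-2}$ in which
$$
\dot x=ax,\qquad \dot y=-by,\qquad \dot z=Az,\qquad a,b>0,
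$$
and $E^c_\sigma=\{z=0\}$. For small $\delta$ the {\em square}
$$
Q_\sigma=\{z=0,\ |x|\leq\delta,\ |y|\leq\delta\}
$$
is transverse to $E^s$ and meets $Z$ only at $\sigma$. Its sides are
transversals, and its regular orbit arcs lie in leaves of $\F$. We call the
four open half-axes of $Q_\sigma$ its {\em prongs}. Two are stable and two are
unstable.

Denote by $H^+(\sigma)$ and $H^-(\sigma)$ the leaves containing the stable
prongs. They are distinct, since they lie in different components of
$W^s(\sigma)\setminus W^{ss}(\sigma)$. Lemma \ref{l.leaves} and (G2) give:

\begin{description}
\item{(P1)} Every leaf containing a prong is simply connected.
\item{(P2)} Each leaf $H^\pm(\sigma)$ contains exactly one prong.
\end{description}

Different unstable prongs may lie in the same leaf. We do not need to exclude
this.

A point is {\em ordinary} if its leaf is simply connected and contains no
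prong. There are only countably many periodic orbits, so all but countably
many points of a transversal are ordinary. We choose $\delta$ so that the
corners of the squares are ordinary.

\section{Proof of Theorem \ref{thA}}

Let $\widetilde V$ be the universal cover of $V$. We lift the flow, the
foliations, the saddles and their squares, keeping the same notation.
Ordinary points are the lifts of ordinary points. Properties (P1) and (P2),
and the alternative in Lemma \ref{l.leaves}(3), remain valid.

Let $\widetilde Z$ be the preimage of $Z\setminus Z_0$, and put
$$
W=\widetilde V\setminus\widetilde Z.
$$
The components of $\widetilde Z$ are closed copies of $\R^{n-2}$, one for each
lifted saddle. We call the curves $\partial Q_\sigma$ {\em meridians}. Since
$\widetilde V$ is simply connected, they normally generate $\pi_1(W)$. Along a
meridian, $\F$ is co-oriented by rotating $X$ in the plane $z=0$. Hence $\F$
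is co-orientable on $W$, and we fix a co-orientation. The main step is the
result below.

\begin{thm}
\label{t.once}
No leaf of $\F$ in $W$ meets a transversal arc twice.
\end{thm}

Suppose that a leaf meets a positively oriented transversal at two points
$p<q$. Join $q$ to $p$ inside the leaf. Using the holonomy along this path,
tilt it into a positive transversal from $q$ to a point $p'$ with $p<p'<q$.
Together with the arc from $p'$ to $q$, it forms a closed transversal
$\gamma\subset W$. We shall derive a contradiction from the existence of
$\gamma$.

\begin{lemma}
\label{l.disc}
There are a disc $D$, an oriented singular foliation $\G$ of $D$ transverse to
$\partial D$, and a continuous map $u:D\to\widetilde V$ with the following
properties.
\begin{enumerate}
\item $u^{-1}(\widetilde Z)$ is finite. Each of its points has a neighborhood
which $u$ maps homeomorphically onto a square, taking $\G$ to the orbits of
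$X$. We call these points {\em special}.
\item $\G$ has finitely many other singular points, and their images are
ordinary. Each is a center, surrounded by closed leaves, or has finitely many
separatrices bounding hyperbolic sectors.
\item Away from the special points, $u$ maps leaves into leaves. Near every
regular point of $\G$ it induces a homeomorphism of the local leaf spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
In $W$, the curve $\gamma$ is a product of conjugates of meridians and their
inverses. So there are a disc with holes $P$ and a map $u:P\to W$ which equals
$\gamma$ on the outer boundary and sends each inner boundary homeomorphically
onto a meridian.

Triangulate $P$ finely, with the corners of the meridians among the vertices.
We may assume that each edge $e$ is mapped into a chart $U_e$, and that for
each triangle $\Delta$ the three charts $U_e$ of its edges lie in one larger
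chart $U_\Delta$. Here charts are boxes whose plaques are horizontal. Choose
the boundary vertices, and move the images of the interior vertices, so that
all vertices have ordinary images and the endpoints of each interior edge go
to different leaves.

Replace $u$ on each interior edge $e$ by the straight segment in $U_e$ with
the same endpoints. Now all edges are mapped to transversals. On the boundary
of a triangle $\Delta$, the height function of $U_\Delta$ has one minimum and
one maximum, and takes each intermediate value exactly twice. Foliate
$\Delta$ by disjoint arcs joining these pairs of points. Redefine $u$ on each
arc as the straight segment in the corresponding plaque of $U_\Delta$.

Fill the holes of $P$ with the squares, foliated by orbits. Attach to the
outer boundary a collar foliated by radial segments, on each of which $u$ is
constant. This defines $D$, $\G$ and $u$.

Apart from the special points, $\G$ can be singular only at vertices. Near a
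vertex, the height function of a single chart is a first integral. If all the
edges at the vertex ascend, or all descend, the vertex is a center. Otherwise
one separatrix leaves it in each triangle in which it is the middle vertex.
This gives (1), (2) and (3). Finally $\G$ is co-oriented by $\F$, and so it is
orientable.
\end{proof}

By a {\em polycycle} of $\G$ we mean a closed chain of separatrices and
singular points in which consecutive separatrices bound a common sector,
always on the same side. A first return map is defined on that side.

\begin{lemma}
\label{l.return}
The germ of the return map of a polycycle of $\G$ is the identity. The germ of
the return map of a closed leaf is the identity or has an isolated fixed
point.
\end{lemma}

\begin{proof}
The return map of a closed leaf is conjugate by $u$ to a holonomy map of $\F$.
So the second assertion follows from Lemma \ref{l.leaves}(3).

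Let $\Gamma$ be a polycycle. If it has no special point, $u(\Gamma)$ is a loop
in the leaf of an ordinary point. This leaf is simply connected, so the return
map is the identity.

Suppose now that $\Gamma$ has a special point. A separatrix of a special point
is mapped into a leaf containing a prong, so its other end cannot have an
ordinary image. It follows that all the singular points of $\Gamma$ are
special. At each of them $\Gamma$ turns from a stable prong to an unstable
one, or conversely. By (P2), a separatrix of $\Gamma$ with one end on a stable
prong has its other end on a copy of the {\em same} prong of the {\em same}
lifted saddle. We call such a separatrix stable, and the others unstable. The
two kinds alternate along $\Gamma$.

Take a stable separatrix $s$. It joins the centers of two discs
$Q_1,Q_2\subset D$, both mapped onto one square $Q_\sigma$. Say that its prong
is $\{x=0,\ y>0\}$. The part of $s$ between $Q_1$ and $Q_2$ is mapped to a
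loop based at $(0,\delta)$ in $H^+(\sigma)$. By (P1) this loop has trivial
holonomy. Therefore a leaf of $\G$ following $\Gamma$ which leaves $Q_1$ at
the point over $(\epsilon,\delta)$ enters $Q_2$ at the point over
$(\epsilon,\delta)$. Its passages through $Q_1$ and $Q_2$ are mapped to one
orbit arc of $Q_\sigma$, run in opposite directions. Thus it enters $Q_1$ and
leaves $Q_2$ at points with the same image, on the side $x=\delta$ or
$x=-\delta$. In other words, the transition along $s$ and its two adjacent
corners is the identity of that side.

We may therefore delete all the stable separatrices and all the corners when
computing the return map. The images of the remaining pieces of the unstable
separatrices match at their endpoints. They form a loop in a single leaf of
$\F$, and the return map is the one-sided holonomy of this loop. The leaf
contains an unstable prong, so it is simply connected by (P1). The lemma
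follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.once}]
Call a closed leaf of $\G$ {\em isolated} if its return map has an isolated
fixed point. Let $\ell$ be a non-closed leaf which is not a separatrix, and
follow it in a direction in which it does not reach $\partial D$. By the
Poincar\'e--Bendixson theorem it spirals onto a closed leaf or a polycycle.
By Lemma \ref{l.return}, it spirals onto an isolated closed leaf.

There are only finitely many separatrices, and a leaf crosses $\partial D$ at
most once. So a suitable leaf entering through $\partial D$ gives an isolated
closed leaf $c_1$. Given an isolated closed leaf $c_i$, the nearby leaves
inside it spiral onto it in one direction. Choose one which is not a
separatrix and follow it in the other direction. We obtain an isolated closed
leaf $c_{i+1}$ strictly inside $c_i$.

Let $L$ be the set on which the nested curves $c_i$ accumulate. It is compact
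and saturated by $\G$. If $L$ has no regular point, then for large $i$ the
curve $c_i$ lies in a small neighborhood of a singular point. That point must
be a center. But closed leaves near a center are not isolated.

So $L$ has a regular point. A closed leaf in a disc meets a transversal arc at
most once. The same then holds for the regular leaves in $L$ and open
transversal arcs. By the Poincar\'e--Bendixson theorem, each of these leaves
is closed or is a separatrix at both ends. Following the curves $c_i$, we see
that infinitely many of them accumulate from one side on a closed leaf or a
polycycle. They give fixed points of its return map. By Lemma \ref{l.return}
this map is the identity near its base point. So these $c_i$ are not isolated
for large $i$, a contradiction.
\end{proof}

We record two consequences.

\begin{lemma}
\label{l.closed}
The lifted flow has no periodic orbits, and every leaf of $\F$ is closed in
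$W$.
\end{lemma}

\begin{proof}
A periodic orbit of the lifted flow projects to a non-zero multiple of a
periodic orbit of $X$. By Lemma \ref{l.leaves}(3), its holonomy moves a nearby
point of a transversal to a different point of the same leaf. This contradicts
Theorem \ref{t.once}. That theorem also shows that a leaf meets each chart in
at most one plaque, so it is closed.
\end{proof}

Now we compute the homology of $\widetilde V$, with integer coefficients. We
begin with $W$.

\begin{lemma}
\label{l.W}
$H_k(W)=0$ for all $k\geq2$.
\end{lemma}

\begin{proof}
Let $J\subset W$ be a smooth open arc transverse to $E^s\oplus\R X$. Let
$\sat(J)$ be the open set formed by the leaves of $\F$ through $J$. We claim
that $\sat(J)$ is acyclic.

The map $\Phi:J\times\R\to\sat(J)$, $\Phi(y,t)=X_t(y)$, is an immersion
transverse to $E^s$. Suppose that $\Phi(y,t)$ and $\Phi(y',t')$ lie in the
same strong stable leaf. Then $y=y'$ by Theorem \ref{t.once}. Moreover $t=t'$,
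for otherwise the argument of Lemma \ref{l.leaves}(1) would give a periodic
orbit of the lifted flow. So there is a well defined map
$r:\sat(J)\to J\times\R$ with $x\in W^{ss}(\Phi(r(x)))$. By transversality $r$
is continuous, and the distance from $x$ to $\Phi(r(x))$ inside their strong
stable leaf is locally bounded.

Let $C\subset\sat(J)$ be compact. For large $T$ we have
$$
X_T(x)\in W^{ss}_{loc}\big(X_T(\Phi(r(x)))\big)\qquad\mbox{for all }x\in C.
$$
The local leaves are graphs depending continuously on their centers, so they
can be contracted continuously to these centers. Thus, inside $\sat(J)$, the
inclusion of $C$ is homotopic first to $X_T|_C$ and then to
$X_T\circ\Phi\circ r|_C$. The last map factors through the contractible space
$J\times\R$. This proves the claim.

A compact subset of $W$ is contained in a finite union
$U_m=\sat(J_1)\cup\dots\cup\sat(J_m)$. The intersection of $U_{m-1}$ with
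$\sat(J_m)$ is the saturation of an open subset of $J_m$. By Theorem
\ref{t.once} and the claim, it is a disjoint union of acyclic open sets. The
Mayer--Vietoris sequence gives $H_k(U_m)\cong H_k(U_{m-1})$ for $k\geq2$.
By induction these groups vanish.
\end{proof}

\begin{lemma}
\label{l.meridians}
The meridians of the lifted saddles are linearly independent in $H_1(W)$.
\end{lemma}

\begin{proof}
Fix a lifted saddle $\sigma$ and put $H=H^+(\sigma)$. By Lemma
\ref{l.closed}, $H$ is a closed co-oriented hypersurface of $W$. So the
intersection number with $H$ is a homomorphism $H_1(W)\to\Z$.

Let $\sigma'$ be any lifted saddle. Every orbit arc of $Q_{\sigma'}$ off the
axes reaches one of the two sides $x=\pm\delta$. By Theorem \ref{t.once}, $H$
contains at most two such arcs. The boundary of a sufficiently small
concentric square misses these arcs and is homologous to the meridian. It can
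meet $H$ only on the prongs. By (P2), it is disjoint from $H$ if
$\sigma'\neq\sigma$, and it crosses $H$ exactly once if $\sigma'=\sigma$. So
our homomorphism is $\pm1$ on the meridian of $\sigma$ and vanishes on all the
others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
We may assume (G1) and (G2), by Lemma \ref{l.generic}. The periodic orbits
have infinite order in $\pi_1(V)$ by Lemma \ref{l.closed}.

The set $\widetilde Z$ is a closed submanifold of codimension two with
contractible components. By the Thom isomorphism,
$H_k(\widetilde V,W)=0$ for $k\neq2$, and $H_2(\widetilde V,W)$ is the free
abelian group on the squares. The boundary map
$H_2(\widetilde V,W)\to H_1(W)$ sends each square to its meridian. It is
injective by Lemma \ref{l.meridians}. The exact sequence of the pair and Lemma
\ref{l.W} now give $H_k(\widetilde V)=0$ for all $k\geq2$. As $\widetilde V$ is
a simply connected manifold, it is contractible by the theorems of Hurewicz
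and Whitehead.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coB}]
Let $\sigma\in\Lambda$ be a singularity. Under either hypothesis, there are
orbit segments in $\Lambda$ which enter a fixed small box around $\sigma$,
come arbitrarily close to $\sigma$, and leave the box. Their entrance points
accumulate on a point of $\Lambda\cap W^s(\sigma)$ other than $\sigma$. Their
exit points accumulate on $W^u(\sigma)\setminus\{\sigma\}$. By Lemma
\ref{l.Z}, $W^s(\sigma)\neq W^{ss}(\sigma)$. Hence $\sigma$ is a saddle. So
$Z_0=\emptyset$, and Theorem \ref{thA} gives the first two assertions.

The field $-X$ points outward along $\partial N$ and has index $-1$ at each
saddle. The Poincar\'e--Hopf theorem gives $\chi(N)=-k$. A finite aspherical
complex with finite fundamental group is contractible, so its Euler
characteristic is $1$. If its fundamental group is infinite and amenable, its
Euler characteristic is $0$ by Cheeger and Gromov \cite{CG}. Therefore
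$\pi_1(N)$ is not amenable when $k\geq1$. Finitely generated non-amenable
groups have exponential growth.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coC}]
Since $\pi_2(N)=0$, every embedded sphere in the interior of $N$ bounds a
homotopy ball \cite{He}. This is a ball by Perelman's solution of the
Poincar\'e conjecture \cite{MT}. So $N$ is irreducible. Its fundamental group
is torsion free, because $N$ is aspherical, and this excludes two-sided
projective planes.

The boundary of $N$ is not empty, because $\chi(N)\neq0$. So $N$, or its
orientation cover, is an orientable irreducible manifold with boundary and
with infinite fundamental group. By Waldhausen \cite[Theorem 8.1]{W}, the
universal cover of its interior is $\R^3$. Finally, a compact irreducible
$3$-manifold with non-empty boundary and non-trivial free fundamental group
is a handlebody \cite[Chapter 5]{He}. Its genus is $1-\chi(N)=k+1$.
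\end{proof}

\end{document}
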